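# Out-branching kernels on general digraphs: a superlinear lower bound and subquadratic upper bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonamy, Kowalik, Pilipczuk and Socała gave linear-vertex kernels for $k$-Internal Out-Branching and rooted $k$-Leaf Out-Branching on sparse digraphs. They asked whether such kernels exist on all digraphs. For the internal problem we show that the answer is no, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Under the same assumption, we show that the optimal exponent of its kernel bit size is exactly $5/2$. We also improve the quadratic vertex kernels on general digraphs, to $\tilde O(k^{7/4})$ vertices for the internal problem and $\tilde O(k^{5/4})$ vertices for the leaf problem.

## 1. Introduction

Every digraph in this paper has a root $r$ of in-degree $0$. An *out-tree* is a subtree containing $r$ and directed away from it. An *out-branching* is a spanning out-tree. Given a digraph $D$ and an integer $k$, the problem **IOB** asks for an out-branching with at least $k$ internal vertices, and **LOB** asks for one with at least $k$ leaves.

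### Previous results

To my knowledge, the best previous bounds are the following.

- **IOB.** Gutin, Razgon and Kim [9] gave a kernel with $O(k^2)$ vertices and $O(k^3)$ arcs. The Hamiltonicity lower bound of Jansen and Pieterse [11] excludes compression to $O(k^{2-\varepsilon})$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. This does not exclude a kernel with $O(k)$ vertices.
- **LOB.** Daligault and Thomassé [7] gave a kernel with $O(k^2)$ vertices, improving the cubic kernel of [4]. Acyclic digraphs admit a linear kernel [6]. Kundu et al. [12] recently gave a $(1+\varepsilon)$-approximate kernel with $O(k/\varepsilon)$ vertices.
- **Sparse digraphs.** Bonamy et al. [5] gave kernels with $O(k)$ vertices for LOB on $H$-minor-free digraphs and for IOB on classes of bounded expansion. They left general digraphs open.

### New results

The three theorems below concern arbitrary digraphs. All algorithms are deterministic, and $\tilde O$ hides polylogarithmic factors.

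**Theorem 1.** Let $\varepsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, IOB has no polynomial-time compression to $O(k^{5/2-\varepsilon})$ bits. In particular, it has no kernel with $O(k^{5/4-\varepsilon})$ vertices.

**Theorem 2.** IOB has

- (a) a kernel with $O(k^{5/2}\log k)$ arcs, which is a subdigraph of the input and has the same $k$;
- (b) a kernel with $\tilde O(k^{7/4})$ vertices.

**Theorem 3.** LOB has

- (a) a kernel with $O(k^{3/2})$ vertices and the same $k$;
- (b) a kernel with $\tilde O(k^{5/4})$ vertices.

In both parts (b), the output parameter may be as large as the output vertex count.

We also improve the sparse IOB bound of [5], which is $O(4^{\nabla_1}\nabla_0^2k)$ vertices, where $\nabla_i$ is the greatest edge density of a depth-$i$ minor. Let $\rho\le\nabla_1$ be the largest ratio $|E(H)|/|V(H)|$ over simple graphs $H$ whose $1$-subdivision is a subgraph of the underlying graph of $D$.

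**Proposition 4.** IOB has an induced-subgraph kernel with at most $(6+4\rho)k$ vertices.

Two questions remain open: whether LOB has a linear-vertex kernel on general digraphs, and where in $[5/4,7/4]$ the vertex exponent of IOB lies.

### Borrowed ideas and conventions

The lower bound uses Behrend's sphere idea [2] to build induced matchings in the manner of Ruzsa and Szemerédi [13]. Related constructions were brought to kernel lower bounds in [8]. The upper bounds use an expansion lemma as in [16], a leverage-score argument as in [14], and the idea of batch codes [10].

We assume $k\ge2$ and that all input vertices are reachable from $r$. For an out-tree $T$, let $T_v$ be the subtree rooted at $v$. To *rehang* $v$ on an in-neighbour $x\notin T_v$ is to make $x$ its parent. The result is again an out-tree. We write $[n]=\{0,\dots,n-1\}$.

## 2. The lower bound for IOB

### 2.1 Switched digraphs

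A *switched digraph* has disjoint sets of *tokens* and *clients*, neither containing $r$, such that an arc leaves a token if and only if it enters a client. Some arcs between non-tokens are *switches*, each labelled by a Boolean literal. Parallel switches are allowed.

Under a truth assignment, a switch is *on* if its literal is true. The assignment is *feasible* if, after deleting the switches that are off, there is an out-branching in which the clients have pairwise distinct parents. The *weight* is the number of non-tokens plus the number of switches.

**Lemma 5.** Given a switched digraph of weight $\omega$ with $t$ tokens, one can construct in polynomial time an IOB instance with $k=O(\omega)$ and $t+O(\omega)$ vertices that is positive exactly when a feasible assignment exists.

*Proof.* We first remove the switches. Suppose the variable $\xi$ occurs on the switches $e_0,\dots,e_{m-1}$. For $j\in\mathbb Z_{2m}$ add a token $p_j$, a client $q_j$, and arcs $p_j\to q_j$ and $p_{j-1}\to q_j$. These clients can have distinct parents in exactly two ways. Either every $q_j$ takes $p_j$, which we read as $\xi$ being true, or every $q_j$ takes $p_{j-1}$.

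Replace $e_i=(a,b)$ by the arc $q_{2i}\to b$ and two further arcs:

- $a\to p_{2i}$ and $b\to p_{2i-1}$, if its label is $\xi$;
- $a\to p_{2i-1}$ and $b\to p_{2i}$, if its label is $\neg\xi$.

Each new token has one in-neighbour. So the grandparent of $q_{2i}$ is $a$ if the literal is true, and $b$ otherwise. In the first case the arc $q_{2i}\to b$ simulates $e_i$. In the second case it cannot be used. Hence feasibility is preserved.

Now let $k$ be the number of non-tokens plus the number of clients, and attach a new pendant leaf to every non-token. These non-tokens are then internal in every out-branching. The number of internal tokens is at most the number of clients, with equality exactly when the clients have distinct parents. ∎

A clause can be imposed by adding a new sink with one switch from $r$ for each of its literals. Using one variable per gate, we can therefore impose any Boolean circuit constraint at a weight linear in the circuit size.

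### 2.2 Storing a large table

Fix $d\ge3$. Let $m$ be a large power of two and put $n=m^d$. Let $c\ge2$ be the largest power of two with $c^2\le m^{d-2}/d$. Then
$$N:=c^3n=\Theta(n^{5/2-3/d}).$$

**Lemma 6.** For every $f:[c]^3\times[n]\to\{0,1\}$ one can construct in polynomial time a switched digraph of weight $\tilde O(n)$ with the following property. It has variables encoding an address $(a,i,j,h)$ and a bit $b$, and an assignment to these variables extends to a feasible assignment exactly when $f(a,i,j,h)=b$.

*Proof.* **Induced matchings.** Inner products of vectors in $[m]^d$ take at most $dm^2$ values. Hence there are distinct vectors $v_a\in[m]^d$, $a\in[c]$, of equal norm. For the same reason, for each $a$ there is a number $t_a$ such that at least $c^2$ points $p\in[m]^d$ satisfy $\langle p,v_a\rangle=t_a$.

Put $M=(2m)^d=O(n)$ and identify vectors with integers in $[M]$ using base $2m$. Adding two vectors of $[m]^d$ causes no carry. Let $P_a$ consist of the first $c^2$ points with $\langle p,v_a\rangle=t_a$, and let $p(a,i,j)$ be its element of rank $ci+j$. Then
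$$p,p'\in P_a\ \text{ and }\ p+v_{a'}=p'+v_a\quad\Longrightarrow\quad a'=a\ \text{ and }\ p'=p.\tag{1}$$
Indeed, taking inner products with $v_a$ gives $\langle v_{a'},v_a\rangle=\|v_a\|^2$, and the two vectors have equal norm.

**Vertices and ordinary arcs.** Create

- vertices $x_{a,i}$ for $a,i\in[c]$, vertices $\alpha_p$ for $p\in[M]$, and vertices $z_0,\dots,z_M$;
- clients $\beta_p$ for $p\in[M]$, clients $g_{a,j}$ for $a,j\in[c]$, and clients $y_{h,b}$ for $h\in[n]$ and $b\in\{0,1\}$;
- layers $0,\dots,\log_2M$, each a copy of $\mathbb Z_M$. Layer $0$ consists of the clients $\beta_p$, and the vertices of the last layer are called $o_p$.

For each $(a,i,j)$, with $p=p(a,i,j)$, create a token $w_{a,i,j}$. Its in-neighbours are $x_{a,i}$ and $\alpha_p$. Its out-neighbours are
$$\beta_{p+v_a},\qquad g_{a,j},\qquad\text{and}\qquad y_{h,f(a,i,j,h)}\ \text{ for all }h\in[n].$$

Add an arc from $z_M$ to every other vertex that is not $r$, a token or a client. Give each client $\beta_p$ and $y_{h,b}$ its own *spare* token, whose only in-neighbour is $z_M$. The clients $g_{a,j}$ get no spare tokens.

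**Switches.** From now on, $(a,i,j,h,b)$ denotes the value of the designated variables. Put
$$S=\{p(a,i',j'):i'\ne i,\ j'\ne j\}.$$
Add the following switches.

1. $r\to x_{a',i'}$ is on exactly when $(a',i')=(a,i)$.
2. $y_{h',b'}\to z_0$ is on exactly when $(h',b')=(h,b)$.
3. $z_p\to z_{p+1}$ is on exactly when $p\notin S$.
4. $z_p\to\alpha_p$ and $o_p\to z_{p+1}$ are on exactly when $p\in S$.
5. Vertex $p$ of layer $\ell$ has switches to vertices $p$ and $p-2^\ell$ of layer $\ell+1$. The first is on when binary digit $\ell$ of $v_a$ is $0$, and the second when it is $1$.

Thus the layers lead from $\beta_q$ only to $o_{q-v_a}$.

A circuit of size $\tilde O(n)$ computes all these conditions. It looks up $v_a$ and $t_a$, tests $\langle p,v_a\rangle=t_a$ for each $p\in[m]^d$, and obtains the ranks with a running counter. Impose this circuit using additional clause vertices as in §2.1. The total weight is $\tilde O(n)$.

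**Soundness.** Take an out-branching witnessing feasibility, and follow its path from $r$ to $z_M$. The only clients from which this path can continue to $z_M$ are $y_{h,b}$ and the $\beta_{p+v_a}$ with $p\in S$. So the path begins
$$r,\ x_{a,i},\ w_{a,i,j^*},\ y_{h,b},\ z_0$$
for some $j^*$.

From $z_p$ with $p\notin S$, the path goes to $z_{p+1}$. From $z_p$ with $p\in S$, it goes to $\alpha_p$, then to a token, and then to some $\beta_{p+v_{a'}}$, since $y_{h,b}$ has already been visited. We must have $p+v_{a'}\in S+v_a$, so (1) gives $a'=a$. The path then passes through $o_p$ to $z_{p+1}$.

Consequently every token $w_{a,i',j'}$ with $i'\ne i$ and $j'\ne j$ is the parent of a $\beta$-client. For $j'\ne j$, the only parent left for $g_{a,j'}$ is $w_{a,i,j'}$. Hence $j^*=j$. The arc $w_{a,i,j}\to y_{h,b}$ shows that $f(a,i,j,h)=b$.

**Completeness.** If $f(a,i,j,h)=b$, take the path just described with $j^*=j$. Hang every remaining vertex that is neither a token nor a client on $z_M$, except that clause vertices hang on $r$. Hang every remaining token on an in-neighbour, and every remaining $\beta$- or $y$-client on its spare token. Finally, hang

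- $g_{a,j'}$ on $w_{a,i,j'}$ for $j'\ne j$;
- $g_{a,j}$ on some $w_{a,i',j}$ with $i'\ne i$;
- $g_{a',j'}$ on $w_{a',0,j'}$ for $a'\ne a$.

The clients have distinct parents. ∎

### 2.3 Proof of Theorem 1

We use the following consequence of the complementary witness lemma of Dell and van Melkebeek [8]. Let $L$ be a language and let $t(s)\ge 2$ be polynomially bounded. Suppose a polynomial-time algorithm maps any $t(s)$ strings of length $s$ to $O(t(s)\log t(s))$ bits that determine whether one of the strings is in $L$. Then $L\in\mathsf{coNP/poly}$.

Let $L$ be NP-complete. We may assume $\varepsilon<1$. Fix $d$ with $3/d<\varepsilon$, and let $m$ be the power of two in $[s^C,2s^C)$, for a constant $C$ chosen below.

Index $N$ given strings of length $s$ by the addresses $(a,i,j,h)$. For each position $\ell\le s$, apply Lemma 6 to the table of their $\ell$-th bits. These $s$ digraphs share only the root and the address variables. Let $b_1,\dots,b_s$ be their bit variables. Add witness variables and a circuit verifying that $b_1\cdots b_s\in L$.

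A feasible assignment exists exactly when one of the strings is in $L$. Lemma 5 gives an equivalent IOB instance with $k=O(ns^{C_0})$, where $C_0$ depends only on $L$. For large enough $C$,
$$k^{5/2-\varepsilon}=O(n^{5/2-\varepsilon}s^{3C_0})=O(n^{5/2-3/d})=O(N).$$
A compression to $O(k^{5/2-\varepsilon})$ bits therefore puts $L$ in $\mathsf{coNP/poly}$.

An instance with $v$ vertices can be encoded in $O(v^2)$ bits, which gives the vertex bound. ∎

## 3. A matching upper bound for IOB

By [9], in polynomial time we can either solve the instance or pass to an equivalent induced subdigraph with $O(k^2)$ vertices and a vertex cover $U\ni r$ of size at most $u:=2k$. Let $W$ be the complement of $U$, and put $c=\lceil3\sqrt u\rceil$.

Call an out-tree *optimal* if it has the maximum number of internal vertices. Every out-tree extends to an out-branching without losing internal vertices. Call an arc *redundant* if some optimal out-tree avoids it. We may delete a redundant arc and then delete all unreachable vertices.

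To prove Theorem 2(a), it thus suffices to find a redundant arc whenever the number of arcs exceeds a suitable multiple of $u^{5/2}\log u$.

### 3.1 Expansion and exchange

Each $x\in U$ has two *ports*. The port $x^+$ is adjacent to the out-neighbours of $x$ in $W$, and $x^-$ is adjacent to its in-neighbours in $W$.

**Lemma 7.** Given $N\subseteq W$, we can compute $N^*\subseteq N$ with $|N\setminus N^*|\le2uc$ such that every port with a neighbour in $N^*$ has $c$ *reserved* neighbours in $N^*$. The reserved sets of different ports are disjoint.

*Proof.* Take a maximum matching between $N$ and $c$ copies of every port. Let $N^*$ consist of the vertices of $N$ reachable by alternating paths from unmatched vertices of $N$. All vertices of $N\setminus N^*$ are matched. Every port copy adjacent to $N^*$ is matched into $N^*$, since there is no augmenting path. ∎

Apply the lemma to $W$ to obtain $W^*$.

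In an out-branching, *designate* one child of every internal vertex of $U$. A vertex of $W$ is *busy* if it is internal or designated, and *free* otherwise. At most $2u$ vertices are busy. A free vertex can be rehung on any in-neighbour without losing an internal vertex.

**Lemma 8.** Let $w\in W$ and $F\subseteq U$. Suppose $w$ has a child in $F$ in every optimal out-branching. Then there are an optimal out-branching $T$, a child $y\in F$ of $w$, and a set $\Pi$ with $|\Pi|\le2u/c+1$ such that:

- (a) All in-neighbours of a free in-neighbour of $y$ lie in $T_y$.
- (b) Suppose $w'\in W^*\setminus\Pi$ is an in-neighbour of $y$ and has an in-neighbour outside $T_y$. Then $y$ is the only child of $w$. Moreover, $w'$ has a child $y'$ such that no free in-neighbour of $y'$ has an in-neighbour in $T_y$.

*Proof.* Choose an optimal $T$ in which $w$ has the fewest children in $F$. Subject to this, choose $T$ and $y$ to minimize $|T_y\cap U|$. Call an optimal out-branching an *improvement* if $w$ has in it the same children as in $T$, except for $y$. No improvement exists.

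If (a) fails, rehang the free vertex outside $T_y$ and rehang $y$ on it. The free vertex becomes internal, and only $w$ can become a leaf. This is an improvement.

Let $\Pi$ consist of $w$ and those vertices of $W^*$ that are designated children of vertices with no free out-neighbour. For each such parent $x$, all $c$ vertices reserved for $x^+$ are busy. Hence $|\Pi|\le2u/c+1$.

Let $w'$ be as in (b). If $w'\in T_y$, we can move it out without loss. To do so, rehang it outside $T_y$ and, if it was designated, rehang a free out-neighbour of its old parent on that parent. By the choice of $T$ and $y$, it follows that $w'$ lies outside $T_y$ if it is internal.

If $w'$ is a leaf, move it out of $T_y$ if necessary and rehang $y$ on it. This is an improvement. So $w'$ lies outside $T_y$ and has a child $y'$.

Now rehang $y$ on $w'$. If $w$ has another child, this is an improvement, so $y$ was its only child. Suppose finally that $x\to w''\to y'$, where $x\in T_y$ and $w''$ is free. Since $y$ and $y'$ are now siblings, we can rehang $w''$ on $x$ and then $y'$ on $w''$. This makes $w''$ internal and keeps $w'$ internal, which again gives an improvement. ∎

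### 3.2 Arcs from $W$ to $U$

**Lemma 9.** Let $y\in U$ and $N=N^-(y)\cap W^*$. For every $w\in N^*$, the arc $w\to y$ is redundant.

*Proof.* Suppose not. Apply Lemma 8 with $F=\{y\}$, and let $x$ be the parent of $w$. Then $x\notin T_y$.

At least $c-|\Pi|$ of the vertices reserved for $x^+$ in $N^*$ satisfy the hypothesis of (b). They yield distinct children $y'$. Each of these children has $c$ reserved in-neighbours in $N^*$, which are also in-neighbours of $y$. By (a) and (b), none of these is free. So the number of busy vertices is at least
$$c(c-|\Pi|)\ge c^2-c-2u>2u,$$
a contradiction. ∎

### 3.3 Arcs from $U$ to $W$

Consider a family $(A_w)$ of subsets of $U$, each of size at least $\alpha>0$. An *incidence* is a pair $(x,w)$ with $x\in A_w$, and $\deg x$ is the number of incidences at $x$. For $g:U\to\mathbb R$, let $\bar g(w)$ be the mean of $g$ on $A_w$. Define
$$Q(g)=\sum_w\sum_{x\in A_w}\bigl(g(x)-\bar g(w)\bigr)^2,\qquad
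\ell_{x,w}(g)=\bar g(w)-\frac1{\deg x}\sum_{w':\,x\in A_{w'}}\bar g(w').$$
Call the incidence $(x,w)$ *$\theta$-sensitive* if $\ell_{x,w}(g)^2>\theta Q(g)$ for some $g$. For rational $\theta>0$, this is decided in polynomial time by testing whether a rational quadratic form is positive semidefinite.

**Lemma 10.** At most $u/(\alpha\theta)$ incidences are $\theta$-sensitive.

*Proof.* Discard the vertices of degree $0$. Put
$$\langle g,h\rangle=\sum_x\deg(x)g(x)h(x),\qquad (Mg)(x)=\frac1{\deg x}\sum_{w:\,x\in A_w}\bar g(w).$$
Expanding the definitions gives
$$\langle g,Mh\rangle=\sum_w|A_w|\,\bar g(w)\bar h(w),$$
$$Q(g)=\langle g,(I-M)g\rangle,\qquad \sum_{(x,w)}\ell_{x,w}(g)^2=\langle g,(M-M^2)g\rangle .$$
So $M$ has an orthonormal eigenbasis $(g_i)$ with eigenvalues $\mu_i\in[0,1]$, and every $\ell_{x,w}$ vanishes on $g_i$ when $\mu_i=1$. By Cauchy–Schwarz, $\ell_{x,w}(g)^2\le\tau_{x,w}Q(g)$, where
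$$\tau_{x,w}=\sum_{\mu_i<1}\frac{\ell_{x,w}(g_i)^2}{1-\mu_i}.$$
A sensitive incidence has $\tau_{x,w}>\theta$. The lemma follows because
$$\sum_{(x,w)}\tau_{x,w}=\sum_{\mu_i<1}\mu_i\le\operatorname{tr}M=\sum_x\frac1{\deg x}\sum_{w:\,x\in A_w}\frac1{|A_w|}\le\frac u\alpha .\qquad∎$$

Put $\lambda=\lceil10u/c\rceil+1=O(\sqrt u)$. We now mark some of the arcs from $U$ to $W^*$.

First mark those whose head has in-degree at most $4$, and those whose tail has at most $2u$ out-neighbours in $W$. There are $O(u^2)$ such arcs.

Next, for each power of two $a$ with $8\le a\le2u$, let $W_a$ consist of the vertices of $W^*$ with in-degree in $(a/2,a]$. Do the following.

1. For each $x\in U$, apply Lemma 7 to $N_x=N^+(x)\cap W_a$. Mark the arcs from $x$ to $N_x\setminus N_x^*$.
2. For $w\in W_a$, put $A_w=\{x:w\in N_x^*\}$. If $|A_w|<a/4$, mark all arcs entering $w$.
3. For each $y\in U$, let $H_y$ be the family of sets $A_w$ with $w\in W_a\cap N^-(y)$ and $|A_w|\ge a/4$. For each incidence $(x,w)$ of $H_y$, mark $x\to w$ if $\deg_{H_y}x<4\lambda$ or if the incidence is $1/(32a\lambda)$-sensitive in $H_y$.

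Step 1 marks at most $2u^2c$ arcs. Step 2 marks at most as many new arcs, because every vertex it affects had more than $a/4$ in-arcs marked in Step 1. By Lemma 10, Step 3 marks at most $132u\lambda$ arcs for each $y$. Altogether $O(u^{5/2}\log u)$ arcs are marked.

**Lemma 11.** Every unmarked arc $x\to w$ with $w\in W^*$ is redundant.

*Proof.* Suppose not, and let $w\in W_a$. In every optimal out-branching $T$, the parent of $w$ is $x$. Moreover, $w$ is internal and all its other in-neighbours lie in $T_w$. Otherwise we could delete or rehang $w$ and, if $w$ was designated, give $x$ a free child instead. Such a child is available because $x$ has more than $2u$ out-neighbours in $W$.

Apply Lemma 8 with $F=U$, and work in $H_y$. Since $x\notin T_y$ and $\deg x\ge4\lambda>|\Pi|$, part (b) shows that $y$ is the only child of $w$. Thus $A_w\setminus\{x\}\subseteq T_y$. Let $g$ be the indicator function of $T_y\cap U$. As $|A_w|\ge2$,
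$$\bar g(w)\ge1/2.\tag{2}$$

Let $O$ be the set of indices $w'$ of $H_y$ with $A_{w'}\not\subseteq T_y$. For $w'\in O\setminus\Pi$, let $y'$ be the child given by (b). Consider any $x'\in A_{w'}\cap T_y$. Since $w'\in N_{x'}^*$, the port $(y')^-$ has $c$ reserved vertices $w''$ in $N_{x'}^*$. They satisfy $x'\to w''\to y'$, so they are all busy by (b).

The arcs $x'\to w''$ obtained in this way are distinct. Indeed, different $w'$ have different children, and for fixed $x'$ the reserved sets are disjoint. At most $2ua$ arcs enter busy vertices of $W_a$. Hence
$$c\sum_{w'\in O\setminus\Pi}|A_{w'}\cap T_y|\le2ua,\qquad\text{and so}\qquad
\sum_{w'\in O}\bar g(w')\le\frac{8u}c+|\Pi|\le\lambda.\tag{3}$$

It follows that
$$Q(g)=\sum_{w'\in O}|A_{w'}|\,\bar g(w')\bigl(1-\bar g(w')\bigr)\le a\lambda.$$
Every set containing $x$ has its index in $O$. So (2) and (3) give $\ell_{x,w}(g)\ge\frac12-\frac{\lambda}{4\lambda}=\frac14$. The incidence is therefore $1/(32a\lambda)$-sensitive, and the arc was marked, a contradiction. ∎

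**Proof of Theorem 2(a).** There are at most $u^2$ arcs inside $U$ and at most $4u^2c$ arcs incident with $W\setminus W^*$. If Lemma 9 finds no redundant arc, there are at most $2u^2c$ arcs from $W^*$ to $U$. If Lemma 11 finds none, there are $O(u^{5/2}\log u)$ arcs from $U$ to $W^*$. ∎

**Proof of Proposition 4.** Following [9], join $w\in W$ to $x\in U$ if $x\to w$, and to $(x,y)\in U^2$ if $x\to w\to y$. The crown rule of [9] states that if the neighbourhood of a set $C\subseteq W$ in this bipartite graph is matched into $C$, then the unmatched vertices of $C$ can be deleted.

Take a maximum matching. Let $C$ consist of the vertices of $W$ reachable by alternating paths from unmatched vertices of $W$. The rule applies and deletes all unmatched vertices of $W$.

At most $2|U|$ remaining vertices of $W$ are matched to single vertices or to pairs $(x,x)$. Of the others, at most two correspond to each unordered pair $\{x,y\}$. Choosing one per pair gives the $1$-subdivision of a simple graph on $U$, which has at most $\rho|U|$ edges. So at most $(3+2\rho)|U|\le(6+4\rho)k$ vertices remain. ∎

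## 4. The structure of LOB solutions

We start from the kernel of Daligault and Thomassé.

**Lemma 12 ([7]).** In polynomial time one can solve an LOB instance or reduce it, with the same $k$, to a digraph $D$ with $O(k^2)$ vertices and the following structure. For $\kappa=31k$, there are a set $S\ni r$ of at most $\kappa$ vertices and at most $\kappa$ paths $P=p_0,p_1,\dots,p_{m+1}$ such that:

- the ends of the paths lie in $S$, and their interiors partition $V(D)\setminus S$;
- the in-neighbours of an interior vertex $p_i$ are exactly $p_{i-1}$ and $p_{i+1}$, and both are also out-neighbours of $p_i$;
- every vertex of $S$ has at most two in-neighbours in the interior of each path.

Here $S$ consists of $r$ and the special vertices of [7]. The counts follow from their bound of $\max(l/30,h-l)$ leaves for $l$ special vertices and $h$ paths. The last property follows from their Rule (3), since the middle one of three such in-neighbours is separated from $r$ by the other two.

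In an out-branching $T$, every path has a *split* $s\in\{0,\dots,m\}$. The vertices $p_1,\dots,p_s$ have their left neighbours as parents, and $p_{s+1},\dots,p_m$ have their right neighbours as parents. Call these two parts, when nonempty, *segments*. There are at most $2\kappa$ segments. Among the interior vertices of the path, only $p_s$ and $p_{s+1}$ can be leaves.

For $z\in S$, the subtree $T_z$ contains all or none of each segment. In particular, the subtrees $T_z$ with $z\in S$ whose parents lie in one segment $\sigma$ are pairwise disjoint. A union of such subtrees is a *bundle* of $\sigma$.

**Lemma 13.** Suppose we have $h$ bundles belonging to at most $q$ segments, where bundles of the same segment are disjoint. If each bundle contains at least $t>0$ segments, then $(h-q)t\le2\kappa$.

*Proof.* Process the segments by increasing depth of their top vertices, maintaining a disjoint family of bundles. If an earlier bundle meets a bundle of the current segment $\sigma$, then it contains $\sigma$. At most one member of the family does so. Remove that member and add all the given bundles of $\sigma$. At the end we have at least $h-q$ disjoint bundles. ∎

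Fix an even integer $L\ge4$. For each $z\in S$ in turn, *reserve* for $z$ a set of $L$ of its not yet reserved in-neighbours outside $S$, or all of them if there are fewer.

Divide the interior of each path into pairs $\{p_1,p_2\},\{p_3,p_4\},\dots$, possibly leaving one vertex over. A pair is *clean* if neither of its vertices is reserved. A vertex of $S$ with an in-neighbour in a clean pair has $L$ reserved vertices.

If a path has more than $2L$ clean pairs, its *core* is the part strictly between the $L$-th clean pair from the left and the $L$-th clean pair from the right. Other paths have no core. Only $O(\kappa L)$ vertices of $D$ lie outside cores.

A path, and its core, is *active* in $T$ if $p_s$ or $p_{s+1}$ lies in the core. An inactive core lies within one segment, and each of its vertices has a child on the path.

**Lemma 14.** Some out-branching with the maximum number of leaves has at most $40\kappa/L^2$ active paths.

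*Proof.* Among out-branchings with the most leaves, choose $T$ with the fewest active paths. Call $z\in S$ *poor* if more than $L/2$ of its reserved vertices are leaves. There are at most $2\kappa$ leaves outside $S$, so at most $4\kappa/L$ vertices are poor.

Let $P$ be active. The vertices $p_1$ and $p_m$ cannot each be an ancestor of the other. By symmetry assume $p_1\notin T_{p_m}$, so that the left segment is disjoint from $T_{p_m}$. Each of the $L$ clean pairs $g=\{p_b,p_{b+1}\}$ to the right of the core lies in the right segment. Let $F_g$ be the bundle formed by the subtrees of the children of $g$ in $S$.

*Claim: if $g$ has no poor child, then $F_g$ contains at least $L/4$ segments.*

Suppose not. Each child $z\in S$ of $g$ has at least $L/2$ reserved vertices that are internal in $T$, and at most two of them lie in any one segment. So one of them, $\rho(z)$, lies outside $F_g$. It also lies outside $g$, because $g$ is clean.

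Rehang $p_{s+1},\dots,p_b$, in this order, on their left neighbours. This is valid because the left segment is disjoint from $T_{p_m}$, and it does not change the subtrees forming $F_g$. Then rehang each child $z\in S$ of $g$ on $\rho(z)$.

Now $p_b$ and $p_{b+1}$ are leaves, whereas the interior of $P$ had at most two leaves before. No leaf elsewhere is lost. The path $P$ is inactive and all other splits are unchanged. This contradicts the choice of $T$ and proves the claim.

At most $(4\kappa/L)/(L/2)=8\kappa/L^2$ active paths have more than $L/2$ pairs $g$ with a poor child. Each of the other $q$ active paths supplies $L/2$ bundles as in the claim. Lemma 13 gives $q(L/2-1)L/4\le2\kappa$, so $q\le32\kappa/L^2$. ∎

**Proof of Theorem 3(a).** Choose $L=O(\sqrt k)$ with $L^2>40\kappa$, and contract each core to one vertex. The result has $O(k^{3/2})$ vertices.

By Lemma 14, some out-branching with the most leaves has no active path. It contracts to an out-branching with the same leaves.

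Conversely, in an out-branching of the contracted digraph, each contracted vertex is entered from one of its two neighbours on the path. Expand it into the core, directed away from that neighbour, and hang each child on a core vertex with an arc to it. If the contracted vertex was a leaf, the last core vertex is a leaf. So no leaf is lost. ∎

## 5. Fewer vertices through table lookups

A table with $m$ entries can be stored in the arcs between $\tilde O(\sqrt m)$ vertices. We use this to prove Theorems 2(b) and 3(b).

### 5.1 Programs

A *word* has $O(\log k)$ bits. A *program* is a set of constraints on Boolean variables. It consists of a circuit of fan-in two that must output $1$, and *table constraints* $\xi\in R$, where $\xi$ is a word of variables and $R$ is an explicit nonempty list of words. Its *cost* is the circuit size plus the sum of $\lceil\sqrt{|R|}\rceil$ over its table constraints.

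We use three known constructions.

- **Sorting [1].** A circuit of size $\tilde O(n)$ sorts $n$ words.
- **Routing [3].** There is a digraph of size $O(n\log n)$ with $n$ inputs and $n$ outputs in which every bijection from inputs to outputs is realized by vertex-disjoint paths.
- **Dispersers [15].** For $K\le m$, one can construct in polynomial time a bipartite graph with $m$ left vertices, left degree $\operatorname{polylog}m$, and $M$ right vertices, where $K/\operatorname{polylog}m\le M\le K\operatorname{polylog}m$. Every set of $K$ left vertices has at least $M/2$ neighbours.

**Lemma 15.** Let $R$ be a list of $m$ words, where $m,n,q\le k^{O(1)}$. There is a program of cost $\tilde O(n+\sqrt{mq})$ on $n$ words with flags, and auxiliary variables, such that:

- if the program is satisfied, all flagged words lie in $R$;
- if at most $q$ words are flagged and they all lie in $R$, the auxiliary variables can be set to satisfy the program.

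*Proof.* Only distinct flagged words will matter, so assume $q\le m$. For each power of two $K\le q$, take a disperser with left side $R$ and replace each right vertex by $\lceil4K/M\rceil$ copies. Every $K$ left vertices then have at least $2K$ neighbours.

Take the union of these graphs, with disjoint right sides. By Hall's theorem, every subset of $R$ of size at most $q$ can be matched to the right side. There are $\tilde O(q)$ right vertices and $\tilde O(m)$ edges.

For every non-isolated right vertex $j$, with neighbourhood $R_j$, introduce a word $\xi_j$ and the constraint $\xi_j\in R_j$. By Cauchy–Schwarz, these constraints cost $\tilde O(\sqrt{mq})$. A sorting circuit of size $\tilde O(n+q)$ checks that every flagged word equals some $\xi_j$. ∎

**The grid gadget.** To express $\xi\in R$ by reachability, write $R$, with repetitions, in a square array of side $\lceil\sqrt{|R|}\rceil$. Use new variables and a circuit to select exactly one row and one column.

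For each bit position $\ell$, create a vertex $a_i$ for every row $i$ and vertices $b_{j,0},b_{j,1}$ for every column $j$. Add the arc $a_i\to b_{j,\delta}$ when bit $\ell$ of entry $(i,j)$ is $\delta$. For the selected row $i$ and column $j$, call $a_i$ and $b_{j,\xi_\ell}$ *selected*. Then $\xi$ equals the selected entry exactly when, for every $\ell$, there is an arc between the two selected vertices.

### 5.2 Proof of Theorem 2(b)

Apply Theorem 2(a), leaving $m=\tilde O(k^{5/2})$ arcs. The instance is positive exactly when there is an out-tree with at least $k$ internal vertices and at most $2k$ vertices. To obtain one from a solution, keep its first $k$ internal vertices in breadth-first order and one child of each.

Describe such a tree by at most $2k$ records (tail, head, depth). A sorting circuit of size $\tilde O(k)$ checks that:

- the heads are distinct;
- every tail is $r$ or the head of a record of smaller depth;
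- there are at least $k$ distinct tails.

Lemma 15 checks that the records are arcs of $D$. This gives a program of cost $\tilde O(\sqrt{mk})=\tilde O(k^{7/4})$ that is satisfiable exactly when the instance is positive.

Implement the program as a switched digraph without tokens. Circuits are imposed as in §2.1. For each bit position of each grid gadget, add a vertex $t$ and switches $r\to a_i$ and $b_{j,\delta}\to t$, which are on only for the selected vertices. Add ordinary arcs from $t$ to all $a_i$ and $b_{j,\delta}$. These vertices are all reachable exactly when there is an arc between the selected ones. Lemma 5 completes the proof. ∎

### 5.3 Proof of Theorem 3(b)

A *guarded instance* consists of a rooted digraph $G$ whose non-root vertices are Boolean variables, together with a program and a set of clauses of arbitrary length. The root counts as true. The instance is *feasible* if some assignment satisfies all constraints and makes every true vertex reachable from $r$ through true vertices. Its *size* is $|V(G)|$ plus the cost of the program plus the number of clauses.

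**Lemma 16.** A guarded instance of size $\omega$ reduces in polynomial time to an LOB instance with $\tilde O(\omega)$ vertices.

*Proof.* Replace each table constraint by its grid gadget, with arcs from $r$ to all $a_i$, and force exactly the selected vertices to be true. Convert the circuits to clauses. Make each auxiliary variable a vertex with an arc from $r$. Let $n$ be the resulting number of variables.

For each variable $x$, add vertices $\bar x,\hat x$ and the arcs
$$r\to\bar x,\qquad\bar x\to x,\qquad x\to\hat x,\qquad\bar x\to\hat x.$$
For each clause, add a sink with arcs from its literals. Ask for an out-branching in which all but at most $n+1$ vertices are leaves.

In such an out-branching, $r$ is internal, and $\hat x$ forces one of $x,\bar x$ to be internal. So exactly one of each pair is internal. Declare that literal true. The clause vertices show that all clauses are satisfied. A true $x$ cannot have the parent $\bar x$, so it is reached from $r$ through true vertices.

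Conversely, given a feasible assignment, take an out-tree on the true vertices. Hang each $\bar x$ on $r$, each false $x$ on $\bar x$, and each $\hat x$ and each clause vertex on a true literal. ∎

It remains to encode the digraph $D$ of Lemma 12 as a guarded instance of size $\tilde O(k^{5/4})$. Define the cores using $L=\Theta(k^{1/4})$, and put $q=\lceil40\kappa/L^2\rceil=\Theta(\sqrt k)$.

**A solution needing few expensive lookups.** Call $z\in S$ *light* if it has in-neighbours in at most $2q$ cores, and *heavy* otherwise. Call it *exceptional* in an out-branching if its parent lies in an active core. Among out-branchings with the most leaves and at most $q$ active paths, choose $T$ with the fewest exceptional vertices.

A heavy exceptional vertex $z$ has in-neighbours in more than $q$ inactive cores. These in-neighbours are internal. They all lie in $T_z$, since otherwise rehanging $z$ would contradict the choice of $T$. So $T_z$ contains more than $q$ segments. The active paths have at most $2q$ segments. By Lemma 13, the number of heavy exceptional vertices is at most
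$$2q+2\kappa/q=O(\sqrt k).\tag{4}$$

**The digraph $G$.** Start from $D$ and contract the core $p_{e+1},\dots,p_{f-1}$ of each path $P$ to a vertex $\gamma_P$. Add a network with a left and a right *source* for each core, and a *sink* $z^\circ$ for each $z\in S\setminus\{r\}$. Add arcs from $p_e$ to the left source, from $p_f$ to the right source, and from $z^\circ$ to $z$.

The network consists of two routing digraphs in series, together with a directed path through their common middle layer. Its width is the number of sources plus the number of sinks. Any partial assignment of sinks to sources is realized by vertex-disjoint directed trees rooted at the sources. To obtain them, route each source to the start of its own interval of the middle path, and route the other vertices of that interval to its sinks.

Subdivide every arc of the network, so that different trees are also non-adjacent. The network has size $\tilde O(k)$.

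**The constraints.**

1. Every non-core vertex of $D$ other than $r$ has a true in-neighbour in $G$. This is one clause per vertex.
2. If $\gamma_P$ is false, $P$ has a *state*, consisting of an index $s$ with $e\le s<f$ and a set of *omitted* core vertices contained in $\{p_s,p_{s+1}\}$. If $s>e$, then $p_e$ is true. If $s+1<f$, then $p_f$ is true. If $\gamma_P$ is true, nothing is omitted.
3. The false non-core vertices of $D$ and the omitted vertices number at least $k$ in total.
4. Every network vertex carries a word as its *label*, and adjacent true network vertices have equal labels. The label of a source records its path $P$, its side, the value of $\gamma_P$, and the state of $P$.
5. If $z^\circ$ is true, its label names a path $P$ with $\gamma_P$ false. In addition, $z$ has an index $j$, with $j\le s$ if the label says left and $j>s$ otherwise. The vertex $p_j$ is not omitted according to the label, and it is a core in-neighbour of $z$.

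Only the last condition in 5 needs tables. For a light $z$, use one table constraint listing its at most $4q$ core in-neighbours, plus a dummy entry allowed only when $z^\circ$ is false. These constraints cost $O(k\sqrt q)=O(k^{5/4})$ in total.

For the heavy vertices, apply Lemma 15 to the words $(P,j,z)$, flagged when $z^\circ$ is true. The table has at most $2\kappa^2$ entries, and we use (4) as the bound on the number of flags. The cost is $\tilde O(k^{5/4})$. All other parts have size $\tilde O(kL)=\tilde O(k^{5/4})$.

**Completeness.** Suppose $T$ has at least $k$ leaves. Make a non-core vertex true when it is internal in $T$. Make $\gamma_P$ true when $P$ is inactive. Give each active path its split as its index $s$, and omit the leaves in its core.

Assign the sink of each exceptional vertex to the source on the side of the split containing its parent, and let $j$ be the index of that parent. Within the network, make exactly the trees realizing this assignment true, and label each tree by its source. All constraints can then be satisfied, using (4) for the heavy vertices. Following $T$ from the root shows that all true vertices are reachable through true vertices.

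**Soundness.** Given a feasible assignment, let $C$ consist of the true non-core vertices of $D$ and all non-omitted core vertices.

Every path of true vertices in $G$ between non-core vertices of $D$ lifts to a walk in $D[C]$. A visit to $\gamma_P$ is replaced by a walk in its core. Along a passage through the network the label is constant. So, by 5, the passage can be replaced by $p_e,\dots,p_j,z$ or by $p_f,\dots,p_j,z$, and this path contains no omitted vertex.

Thus every true non-core vertex is reachable from $r$ in $D[C]$. So is every core with $\gamma_P$ true, since $p_e$ or $p_f$ is then true. By 2, the remaining vertices of $C$ are reachable as well, and every omitted vertex has an in-neighbour in $C$.

A true sink is reachable through true vertices, so it carries the label of a source. By 1 and 5, every false non-core vertex therefore also has an in-neighbour in $C$. Hence $D$ has an out-branching in which all vertices outside $C$ are leaves. By 3, there are at least $k$ of them.

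Lemma 16 now gives a kernel with $\tilde O(k^{5/4})$ vertices. ∎
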